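\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[french,english]{babel}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\oD}{\overline{\mathbb D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Extension of topological conjugations]{A short proof of the extension theorem for topological conjugations of semigroups in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
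\subjclass[2020]{Primary 37C10, 30C35; Secondary 30D05, 30D40}
\keywords{Semigroups of holomorphic functions; topological conjugation; non-tangential limits}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
D'apr\`es Bracci, Contreras et D\'{\i}az-Madrigal, toute conjugaison topologique entre deux semi-groupes holomorphes du disque, autres que des groupes elliptiques, se prolonge au bord hors d'un ensemble exceptionnel. Nous en donnons une preuve courte, sans bouts premiers, fond\'ee sur les th\'eor\`emes de Fatou, Riesz et Lindel\"of. Leur derni\`ere assertion, sur la limite non tangentielle au point de Denjoy--Wolff, est d\'emontr\'ee dans le cas hyperbolique et r\'efut\'ee dans le cas parabolique.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
By a theorem of Bracci, Contreras and D\'{\i}az-Madrigal, a topological conjugation between two holomorphic semigroups in the disc, other than elliptic groups, extends to the boundary off an exceptional set. We give a short proof, without prime ends, based on the theorems of Fatou, Riesz and Lindel\"of. The last assertion of their theorem concerns the non-tangential limit at the Denjoy--Wolff point. We prove it for hyperbolic semigroups, and show that every parabolic semigroup has a conjugation for which it fails.
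\end{abstract}

\tableofcontents

\section{Introduction}

A homeomorphism of the unit disc $\D$ need not have a limit at any point of $\de\D$. In \cite{BCD}, F.~Bracci, M.~D.~Contreras and S.~D\'{\i}az-Madrigal discovered that the situation changes when the homeomorphism conjugates two continuous one-parameter semigroups of holomorphic self-maps of $\D$ ({\sl semigroups}, for short). Such a map extends to the circle outside an explicit set, and so much of the boundary dynamics of a semigroup is topologically invariant; see also the monograph \cite{Book}. The aim of this paper is to give a simpler proof of their theorem.

We first recall the objects involved. Let $(\phi_t)$ be a semigroup which is not a group of elliptic automorphisms. As $t\to+\infty$, the maps $\phi_t$ converge locally uniformly to a point $y\in\oD$, the {\sl Denjoy--Wolff point}. Each $\phi_t$ has a non-tangential limit $\phi_t(p)$ at each $p\in\de\D$ (see \cite{CDP} and \cite[Thm.~3.1]{Gu}), and the {\sl life-time} of $p$ is
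\[
T(p):=\sup\{t\geq 0:\phi_t(p)\in\de\D\}.
\]
A {\sl contact arc} \cite{BrGu} is an open arc of $\de\D$ through which the infinitesimal generator $G$ of $(\phi_t)$ extends holomorphically, and on which $G$ is tangent to $\de\D$ and has no zeros. It is oriented by $G$. A maximal contact arc is {\sl exceptional} if its final point is $y$. If $y\in\de\D$, we let $E(\phi_t)$ be the union of $\{y\}$ and the closures of the (at most two) exceptional maximal contact arcs. This is a point, a closed arc or the whole circle. If $y\in\D$, we let $E(\phi_t):=\emptyset$.

\begin{theorem}\label{main}
Let $(\varphi_t)$ and $(\phi_t)$ be semigroups, not elliptic groups, with Denjoy--Wolff points $x$ and $y$ respectively. Let $f$ be a homeomorphism of $\D$ onto itself with $f\circ\phi_t=\varphi_t\circ f$ for all $t\geq0$.
\begin{enumerate}
\item The map $f$ extends to a homeomorphism of $\oD\setminus E(\phi_t)$ onto $\oD\setminus E(\varphi_t)$.
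\item If $p\in\de\D\setminus E(\phi_t)$ and $t\geq0$, then $\phi_t(p)\notin E(\phi_t)$,
\[
f(\phi_t(p))=\varphi_t(f(p))\quad\text{and}\quad T(p)=T(f(p)).
\]
\item We have $x\in\de\D$ if and only if $y\in\de\D$. In that case
\begin{equation}\label{DW}
\angle\lim_{z\to y}f(z)=x,
\end{equation}
provided that $(\phi_t)$ is hyperbolic or that $E(\varphi_t)=\{x\}$.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~1.1]{BCD}, except for the proviso in (3). In \cite{BCD}, formula \eqref{DW} is asserted for all non-elliptic semigroups: it is Proposition~7.1(2) there, whose proof is omitted, and it appears in Theorem~1.1 with $x$ and $y$ interchanged. {\sl In that generality the assertion is false}, in either reading (Example~\ref{counter}). In fact, the hyperbolic semigroups are the only non-elliptic ones for which \eqref{DW} holds for every conjugation:

\begin{proposition}\label{sharp}
For every parabolic semigroup $(\phi_t)$ there are $(\varphi_t)$ and $f$ as in Theorem~\ref{main} for which \eqref{DW} fails.
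\end{proposition}

All references to \cite{BCD} are to the arXiv version. The assertion may have been amended in later printed accounts, and we claim no priority for the correction.

The proof of (1) in \cite{BCD} turns $f$ into a conjugation between the holomorphic models and shows that the latter acts on prime ends. This requires a description of $E(\phi_t)$ by null chains \cite[Prop.~4.14]{BCD}. That description rests in turn on the theory of contact arcs of \cite{BrGu}, on the results of \cite{Gu} about unrestricted limits of K\oe nigs functions, and on the correspondence between boundary regular fixed points and strips. The elliptic case is sketched separately.

We use none of these ingredients, and we never compare the two models. The idea is to look only at boundary points of finite life-time. If $\varphi_t(b)\in\D$, the behavior of $f^{-1}$ along the radius ending at $b$ is governed by its continuity at the {\sl interior} point $\varphi_t(b)$. If $f$ oscillated at $p$, this would force $\varphi_t(b)=f(\phi_t(p))$ for a set of points $b$ of positive measure, against the Riesz uniqueness theorem. The argument covers elliptic and non-elliptic semigroups together, and boundary fixed points need no separate treatment.

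Section~\ref{prelim} lists the classical facts we need. In Section~\ref{life} we show that the life-time is infinite on $E(\phi_t)$ and finite almost everywhere else. Parts (1) and (2) of Theorem~\ref{main} are proved in Section~\ref{extension}. Part (3) and Proposition~\ref{sharp} are proved in Section~\ref{DWpoint}.

\section{Preliminaries}\label{prelim}

\subsection{Non-tangential limits}
For a holomorphic function $g$ on $\D$, we write $g(p)\in\C\cup\{\infty\}$ for its non-tangential limit at $p\in\de\D$, when this exists. For the next statement see \cite[Thms.~2.2 and 3.16]{Duren} and \cite[\S9.1]{Pom}.

\begin{theorem}\label{classical}
Let $g:\D\to\C$ be holomorphic, and either univalent or bounded and non-constant.
\begin{enumerate}
\item {\rm(Fatou)} $g(p)$ exists and is finite for almost every $p\in\de\D$.
\item {\rm(F. and M. Riesz)} For every $w$, the set $\{p\in\de\D:g(p)=w\}$ has measure zero.
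\item {\rm(Lindel\"of)} If $g$ tends to $w\in\C\cup\{\infty\}$ along a curve in $\D$ which converges to $p\in\de\D$, then $g(p)$ exists and equals $w$.
\end{enumerate}
\end{theorem}

We also recall the standard argument which excludes Koebe arcs, since we need both of its steps.

\begin{lemma}\label{cross}
\begin{enumerate}
\item Let $\Gamma_n\subset\D$ be connected sets of diameter at least $\delta>0$, with $\inf_{z\in\Gamma_n}|z|\to1$. Then there is a non-empty open arc $B\subset\de\D$ such that every radius ending in $B$ meets $\Gamma_n$ for infinitely many $n$.
\item Let $g$ be as in Theorem~\ref{classical}, and let $\gamma:[0,1)\to\D$ be a curve with $|\gamma(r)|\to1$ and $g(\gamma(r))\to w\in\C$ as $r\to1$. Then $\gamma$ converges to a point $q\in\de\D$, and $g(q)=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Divide $\de\D$ into finitely many arcs of length less than $\delta/4$. For large $n$ the radial projection of $\Gamma_n$ is an arc of length greater than $\delta/2$, so it contains one of them. One of them occurs infinitely often.

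(2) If $\gamma$ does not converge, (1) applies to the sets $\gamma([1-1/n,1))$. By Fatou's theorem $g(b)=w$ for almost every $b\in B$, against the Riesz theorem. So $\gamma$ converges, and Lindel\"of's theorem applies.
\end{proof}

\subsection{Semigroups and holomorphic models}
The following facts are standard; see \cite{BP,Cowen} and \cite[Ch.~8--10]{Book}. Let $(\phi_t)$ be a semigroup, not an elliptic group, with generator $G$ and Denjoy--Wolff point $y$. Each $\phi_t$ is univalent, and $(t,z)\mapsto\phi_t(z)$ is continuous. There are a domain $\Omega$, a one-parameter group $(\Phi_t)$ of automorphisms of $\Omega$ and a univalent map $h:\D\to\Omega$, the {\sl K\oe nigs function}, such that
\begin{equation}\label{model}
h\circ\phi_t=\Phi_t\circ h,\qquad \Omega=\bigcup_{t\geq0}\Phi_t^{-1}(h(\D)),
\end{equation}
the union being increasing. In the {\sl elliptic} case, $y\in\D$, we have $\Omega=\C$. Otherwise $\Omega=I+i\R$ for an open interval $I\subseteq\R$, $\Phi_t(w)=w+it$, and $h'G=i$.

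In the non-elliptic case we may {\sl pass to the half-plane}: we identify $\D$ with $\U:=\{\xi+i\eta:\eta>0\}$ by a M\"obius map sending $y$ to $\infty$, and keep the letters $h$ and $G$ for the transported function and vector field. The Berkson--Porta formula then says that $\Im G\geq0$. Hence
\begin{equation}\label{monotone}
\frac{\de}{\de\xi}\Re h(\xi+i\eta)=\Re\frac{i}{G}=\frac{\Im G}{|G|^2}\geq0.
\end{equation}
In Section~\ref{DWpoint} we also use that $G(z)/z$ has a non-tangential limit $\lambda\in[0,+\infty)$ at $\infty$. The semigroup is {\sl parabolic} if $\lambda=0$ and {\sl hyperbolic} if $\lambda>0$. In the hyperbolic case $I$ is bounded.

\section{Maximal contact arcs and life-time}\label{life}

In this section $(\phi_t)$ is a semigroup which is not an elliptic group. A point $p\in\de\D$ has finite life-time exactly when $\phi_t(p)\in\D$ for some $t$, and hence for all larger $t$. By \eqref{model}, writing $h=\Phi_t^{-1}\circ h\circ\phi_t$ and $\phi_t=h^{-1}\circ\Phi_t\circ h$, we get
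\begin{equation}\label{criterion}
T(p)<+\infty\quad\Longleftrightarrow\quad h(p)\text{ exists and belongs to }\Omega.
\end{equation}

The next proposition can be extracted from \cite{BrGu,CDP}, and its first part is \cite[Prop.~4.7(1)]{BCD}. We prove it directly. The use of Schwarz reflection, and of Lindel\"of's theorem along a boundary arc, follows \cite{BrGu}. What makes the proof short is the monotonicity \eqref{monotone}; a precise boundary version of it, which we do not need, is \cite[Thm.~3.9]{BCD2}.

\begin{proposition}\label{ae}
\begin{enumerate}
\item $T(p)=+\infty$ for every $p\in E(\phi_t)$.
\item $T(p)<+\infty$ for almost every $p\in\de\D\setminus E(\phi_t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the elliptic case $E(\phi_t)=\emptyset$ and $\Omega=\C$, so \eqref{criterion} and Fatou's theorem suffice. Assume that $y\in\de\D$.

(1) Since $h(\phi_t(0))=h(0)+it$, Lindel\"of's theorem gives $h(y)=\infty$. Thus $T(y)=+\infty$.

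Let $A$ be a contact arc. As $h'=i/G$, the function $h$ extends holomorphically through $A$; in particular, $y\notin A$. When $z$ runs through $A$ in the direction of $G$, the point $h(z)$ moves vertically upwards. So $h(A)=\{c+is:\alpha<s<\beta\}$ for some $c\in\R$ and $-\infty\leq\alpha<\beta\leq+\infty$. By Lindel\"of's theorem, applied to curves in $\D$ running sufficiently close to $A$, the non-tangential limits of $h$ at the initial and final points of $A$ are $c+i\alpha$ and $c+i\beta$, where $c\pm i\infty$ means $\infty$.

If $A$ is exceptional, it follows that $\beta=+\infty$. Since $h$ is univalent, $h(A)$ is disjoint from $h(\D)$, and \eqref{model} shows that $c\notin I$. By \eqref{criterion}, $T=+\infty$ on $\overline A$.

(2) By Fatou's theorem and \eqref{criterion}, it is enough to prove that $p\in E(\phi_t)$ whenever $h(p)$ is finite and $c:=\Re h(p)$ is an end point of $I$. Pass to the half-plane, so that $p\in\R$, and let $u:=\Re h$. Suppose that $c=\inf I$. By \eqref{monotone}, for all $\xi<p$,
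\[
c<u(\xi+i\eta)\leq u(p+i\eta)\longrightarrow c\qquad(\eta\to0^+).
\]
By Schwarz reflection, $h$ extends holomorphically through $(-\infty,p)$. On this half-line $u_\xi=0$, and $u_\eta>0$ by Hopf's lemma. Hence $G=i/h'$ extends too, and $G=-1/u_\eta<0$ there. Thus $(-\infty,p)$ is a contact arc oriented towards $y=\infty$. No contact arc contains $y$, so the maximal contact arc containing $(-\infty,p)$ is exceptional, and $p\in E(\phi_t)$. If $c=\sup I$, the same argument applies to $(p,+\infty)$, where $u_\eta<0$ and $G>0$.
\end{proof}

\begin{definition}
Let $p\in\de\D\setminus E(\phi_t)$. An {\sl admissible sector} at $p$ is a set $V=\{r\sigma:0\leq r<1,\ \sigma\in J\}$, where $J\subset\de\D\setminus E(\phi_t)$ is a closed arc having $p$ in its interior, whose end points $a\neq b$ have finite life-time. Its boundary in $\D$ is $C=[0,a)\cup[0,b)$.
\end{definition}

Admissible sectors exist at every such $p$, by Proposition~\ref{ae}(2). We first use them to check that the equation in Theorem~\ref{main}(2) makes sense.

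\begin{corollary}\label{invariant}
If $p\in\de\D\setminus E(\phi_t)$, then $\phi_t(p)\notin E(\phi_t)$ for all $t\geq0$.
\end{corollary}

\begin{proof}
Fix $t$ and an admissible sector $V$ at $p$, and choose $s$ with $\phi_s(a),\phi_s(b)\in\D$. Then $K:=\overline{\phi_s(C)}$ and $K':=\bigcup_{0\leq t'\leq t}\phi_{t'}(K)$ are compact subsets of $\D$. Suppose that $q:=\phi_t(p)\in E(\phi_t)$, so that $q\notin\overline V$. For $r$ close to $1$, the trajectory of $rp$ meets $C$ before time $t$, and therefore $\phi_s(\phi_t(rp))\in K'$. Thus $\phi_s$ tends to $\phi_{s+t}(p)\in K'$ along the curve $r\mapsto\phi_t(rp)$. Lindel\"of's theorem gives $\phi_s(q)\in\D$, against Proposition~\ref{ae}(1).
\end{proof}

\section{Extension of topological conjugations}\label{extension}

Let $(\varphi_t)$, $(\phi_t)$ and $f$ be as in Theorem~\ref{main}. Being a homeomorphism of $\D$, the map $f$ satisfies $|f(z)|\to1$ as $|z|\to1$. It matches the fixed points in $\D$ of the two semigroups, so $x\in\de\D$ if and only if $y\in\de\D$. Whatever we prove for $f$ holds for $f^{-1}$, with the semigroups interchanged.

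\begin{lemma}\label{radial}
Let $a\in\de\D$ and suppose that $\phi_t(a)\in\D$ for some $t$. Then $f(ra)$ converges, as $r\to1$, to a point $a'\in\de\D\setminus E(\varphi_t)$, and $\varphi_t(a')=f(\phi_t(a))$.
\end{lemma}

\begin{proof}
We have $\varphi_t(f(ra))=f(\phi_t(ra))\to f(\phi_t(a))\in\D$. Apply Lemma~\ref{cross}(2) to $\varphi_t$ and the curve $r\mapsto f(ra)$. The limit point $a'$ has finite life-time, so $a'\notin E(\varphi_t)$ by Proposition~\ref{ae}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts {\rm(1)} and {\rm(2)}]
Fix $p\in\de\D\setminus E(\phi_t)$.

\smallskip
{\sl Step 1. No cluster value of $f$ at $p$ lies in $E(\varphi_t)$.}
We may assume that $x,y\in\de\D$. Let $V$ be an admissible sector at $p$, with boundary $C$ in $\D$. By Lemma~\ref{radial}, $f(C)$ has distance $\varepsilon>0$ from $E(\varphi_t)$. The set
\[
W:=\{z\in\D:\operatorname{dist}(z,E(\varphi_t))<\varepsilon\}
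\]
is connected, because $E(\varphi_t)$ is a point, an arc or the circle. So $f^{-1}(W)$, which misses $C$, is either contained in $V$ or disjoint from it. As $t\to+\infty$ we have $\phi_t(0)\to y\notin\overline V$, while $f(\phi_t(0))=\varphi_t(f(0))\to x\in E(\varphi_t)$. Hence $\phi_t(0)\in f^{-1}(W)\setminus V$ for large $t$. Therefore $f(V)\cap W=\emptyset$, which proves the claim.

\smallskip
{\sl Step 2. The map $f$ has a limit at $p$.}
If not, there are $z_n,w_n\to p$ in $\D$ with $|f(z_n)-f(w_n)|\geq\delta>0$. Apply Lemma~\ref{cross}(1) to the images under $f$ of the segments $[z_n,w_n]$. We obtain an arc $B$ such that
\begin{equation}\label{cluster}
\text{for each $b\in B$ there are $r_k\to1$ with $f^{-1}(r_kb)\to p$.}
\end{equation}
Each $b\in B$ is thus a cluster value of $f$ at $p$, and $B\cap E(\varphi_t)=\emptyset$ by Step~1. By Proposition~\ref{ae}(2), there is a positive integer $m$ such that $B_m:=\{b\in B:\varphi_m(b)\in\D\}$ has positive measure.

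Let $b\in B_m$ and apply Lemma~\ref{radial} to $f^{-1}$. The curve $r\mapsto f^{-1}(rb)$ converges, its limit is $p$ by \eqref{cluster}, and so
\[
\phi_m(p)=f^{-1}(\varphi_m(b)).
\]
Hence $\varphi_m(b)$ takes the same value at all $b\in B_m$, against the Riesz theorem.

\smallskip
{\sl Step 3. Conclusion.}
Extending $f$ by its limits, we get a continuous map $\oD\setminus E(\phi_t)\to\oD\setminus E(\varphi_t)$. Likewise $f^{-1}$ extends to a continuous map in the opposite direction. Both compositions are the identity on $\D$, hence everywhere. This proves (1).

For (2) we argue as in \cite[Prop.~5.2]{BCD}. By Corollary~\ref{invariant}, the extension is defined and continuous at $\phi_t(p)$. So $\varphi_t(f(rp))=f(\phi_t(rp))\to f(\phi_t(p))$ as $r\to1$. Since $f(rp)\to f(p)$, Lindel\"of's theorem gives $\varphi_t(f(p))=f(\phi_t(p))$. In particular, $\varphi_t(f(p))\in\de\D$ if and only if $\phi_t(p)\in\de\D$, and $T(p)=T(f(p))$.
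\end{proof}

\begin{remark}
The oscillation argument uses neither univalence nor continuous time. Let $\phi,\varphi$ be non-constant holomorphic self-maps of $\D$ which have a fixed point in $\D$ and are not inner functions. For such a map, the boundary values of the iterates converge almost everywhere to the fixed point \cite[Thm.~1.2]{PC}, so almost every boundary point is sent into $\D$ by some iterate. Lemma~\ref{radial} and Steps~2 and~3 then apply to the iterates, with empty exceptional sets. Hence every homeomorphism $f$ of $\D$ with $f\circ\phi=\varphi\circ f$ extends to a homeomorphism of $\oD$.
\end{remark}

\section{The Denjoy--Wolff point}\label{DWpoint}

We begin with the positive result.

\begin{proof}[Proof of Theorem~\ref{main}, part {\rm(3)}]
The first assertion was noted at the start of Section~\ref{extension}. Let $x,y\in\de\D$. If $z_n\to y$ and $f(z_n)\to q\notin E(\varphi_t)$, then part (1) gives $y=f^{-1}(q)\notin E(\phi_t)$, which is absurd. So all cluster values of $f$ at $y$ lie in $E(\varphi_t)$. If $E(\varphi_t)=\{x\}$, this proves \eqref{DW}, even as an unrestricted limit.

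Now let $(\phi_t)$ be hyperbolic, and pass to the half-plane for this semigroup. For $0<\delta<\pi/2$ let $S_\delta:=\{z\in\U:\delta\leq\arg z\leq\pi-\delta\}$. As $z=re^{i\theta}\to\infty$ in any such angle, $zh'(z)=iz/G(z)\to i/\lambda$. Thus $r\,\de_rh\to i/\lambda$ and $\de_\theta h\to-1/\lambda$. Integrating, we find that, as $z\to\infty$ in $S_\delta$,
\[
\Im h(z)\to+\infty,\qquad \Re h(e^{\pm i\delta/2}z)-\Re h(z)\to\mp\frac{\delta}{2\lambda}.
\]
All values of $\Re h$ lie in the bounded interval $I$. So the second relation confines $\Re h(z)$, for large $z\in S_\delta$, to a compact interval $I'\subset I$. By \eqref{model} there is $s$ with $I'+is\subset h(\U)$. Let $K$ be the compact set $h^{-1}(I'+is)$. For large $z\in S_\delta$ we have $z\in\phi_{t(z)}(K)$, where $t(z):=\Im h(z)-s\to+\infty$. Therefore $f(z)\in\varphi_{t(z)}(f(K))$, and $f(z)\to x$ because $\varphi_t\to x$ uniformly on $f(K)$.
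\end{proof}

Without the proviso, \eqref{DW} fails already for groups.

\begin{example}[{\sl No non-tangential limit at the Denjoy--Wolff point}]\label{counter}
On $\U$ let $\phi_t(z)=z+t$ and $\varphi_t(z)=z-t$, so that $x=y=\infty$. The map
\[
f(\xi+i\eta):=-\xi+\frac{i}{\eta}
\]
is an orientation preserving homeomorphism of $\U$, and $f\circ\phi_t=\varphi_t\circ f$. As $\eta\to+\infty$, we have $f(i\eta)\to0$ and $f(\eta+i\eta)\to\infty$.
\end{example}

For a general parabolic semigroup we deform the model by a map of the kind used in \cite[Lemma~5.1 and Sect.~7]{BCD}.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Pass to the half-plane. Since $\lambda=0$, we have $\eta|h'(i\eta)|\to+\infty$ as $\eta\to+\infty$. By Koebe's one-quarter theorem, the image under $h$ of the disc $\{|z-i\eta|<\eta/2\}$ contains a disc of radius $\eta|h'(i\eta)|/8$. So there are points $z_n$ tending non-tangentially to $\infty$ such that $\xi_n:=\Re h(z_n)$ is strictly monotone and unbounded. We assume that $\xi_n\to+\infty$; the other case is symmetric.

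There is a continuous function $v:I\to\R$ such that
\[
\xi+iv(\xi)\in h(\U)\quad\text{for all }\xi\in I,\qquad v(\xi_n)=\Im h(z_n)\quad\text{for all }n.
\]
Indeed, near each point of $I$ a suitable constant meets these requirements. The vertical sections of $h(\U)$ are intervals, so the constants can be glued by a partition of unity.

The map $\tau(\xi+i\eta):=\arctan\xi+i(\eta-v(\xi))$ is a homeomorphism of $\Omega$ onto a vertical strip, and it commutes with vertical translations. Let $k$ be a Riemann map of $\D$ onto $\tau(h(\U))$. Then $\varphi_t:=k^{-1}(k+it)$ is a non-elliptic semigroup, and $f:=k^{-1}\circ\tau\circ h$ satisfies $f\circ\phi_t=\varphi_t\circ f$.

Consider the curve $\gamma(\xi):=k^{-1}(\arctan\xi)$, $\xi\geq\xi_1$. Along it $k$ tends to $\pi/2\notin k(\D)$, so $|\gamma(\xi)|\to1$. By Lemma~\ref{cross}(2), $\gamma$ converges to a point $q\in\de\D$ with $k(q)=\pi/2$. On the other hand $k(x)=\infty$, by Lindel\"of's theorem along a trajectory of $(\varphi_t)$. Hence $f(z_n)=\gamma(\xi_n)\to q\neq x$.
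\end{proof}

\end{document}
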